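\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lang}{\mathcal{B}}
\newcommand{\alf}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TM}{X_{\mathrm{TM}}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Mixing rates in coded systems]{Mixing rates, invariant measures and periodic points in coded systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every infinite coded system has a mixing coded model, with the same invariant measures up to isomorphism, the same entropy and the same zeta function. The model can always be chosen to mix at a given rate $f$ if and only if $\sum f(n)/n^2=\infty$. If only the zeta function is to be kept, then every unbounded rate can be achieved, even in the sense of specification, and in general no bounded rate can. We also determine all pairs (zeta function, entropy) of infinite mixing coded systems.
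\end{abstract}
\maketitle

\section{Introduction}

We ask what topological mixing of a coded system says about its periodic points and invariant measures, and how the answer depends on the speed of mixing.

Coded systems, which go back to Blanchard and Hansel \cite{BH}, are the shift spaces generated by free concatenation of a set of words. The simplest ones are the transitive shifts of finite type. For such a shift $X$ it is classical that each of the following conditions implies the others:
\begin{enumerate}[(a)]
\item\label{i:mix} $X$ is mixing;
\item\label{i:tt} $X$ is totally transitive;
\item\label{i:per} the least periods of the periodic points of $X$ have greatest common divisor $1$;
\item\label{i:meas} $X$ carries a totally ergodic invariant measure.
\end{enumerate}

The main theorem of Epperlein, Kwietniak and Oprocha \cite{EKO} has two parts. For nontrivial coded systems, \eqref{i:mix} is equivalent to \eqref{i:tt}, to weak mixing and to the strong property $P$. These conditions imply \eqref{i:per} for synchronized systems but not in general, as there is a mixing coded system with only even periods. Ahmadi Dastjerdi and Dabbaghian Amiri \cite{AD} also proved that \eqref{i:mix} and \eqref{i:tt} are equivalent. They showed that \eqref{i:mix} implies \eqref{i:per} for half-synchronized systems, and gave mixing examples in which the lengths in every set of generators have a common divisor as large as one wishes. These examples leave open whether mixing puts any restriction on the periodic points or the measures of a coded system, and they come with no estimate of the speed of mixing.

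We show that there is no restriction at all, and we find exactly how fast the mixing must be for a restriction to appear. Let $f$ be a nondecreasing function. We call a shift space \emph{$f$-mixing} if any two of its words $u,v$ can be joined across every gap of length at least $f(\max\{|u|,|v|\})$. If gaps of length at least $f(|v|)$ suffice, we speak of \emph{$f$-specification}.

Our first result is that if $\sum f(n)/n^2=\infty$, then \emph{every} infinite coded system $X$ has an $f$-mixing coded model $Y$. This means that $X$ and $Y$ are Borel isomorphic off sets which are null for all invariant measures, and that the isomorphism induces a homeomorphism of the simplices of invariant measures. In fact $X$ may be any shift space containing an infinite transitive shift of finite type. In particular, \eqref{i:mix} does not imply \eqref{i:meas}, even at the rate $n/\log n$. The condition on $f$ is optimal: if the series converges, then every $f$-mixing shift space has a weakly mixing measure of full support.

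For periodic points the threshold is different. If $f$ is unbounded, however slowly it grows, then the zeta function of every infinite coded system is also that of a coded system with $f$-specification. If $f$ is bounded, then $f$-mixing forces odd periods. Finally, we list all possible zeta functions and entropies of infinite mixing coded systems. For instance, their sets of least periods are exactly the subsets of $\N$ which contain $d\N$ for some $d\in\N$.

Several ingredients have predecessors. Lehrer \cite{Le} obtained topologically mixing strictly ergodic models of aperiodic ergodic systems, and \cite[Example 5.2]{DK} builds such a model as a limit of ever sparser modifications. We use the same principle, but we have to treat all invariant measures at once and keep the limit coded. The series $\sum f(n)/n^2$ was identified by Gangloff and Hellouin de Menibus \cite{GH} as the threshold for a different problem, the computability of entropy. Lemma \ref{lem:complete} is inspired by their work and by the bounded density shifts of Stanley \cite{St}. Thompson \cite{Th} removed periodic points one period at a time while retaining almost specification, and the weight function of Section \ref{sec:spec} is in the spirit of Miller \cite{Mi}. Section \ref{sec:fast} adapts Chacon's construction \cite{Ch}.

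Section \ref{sec:def} fixes the terminology. Section \ref{sec:rewrite} contains the recoding on which both constructions rest. Mixing models are built in Section \ref{sec:model}, and Section \ref{sec:fast} shows that their rate cannot be improved. Section \ref{sec:spec} deals with specification. In Section \ref{sec:data} we describe the possible periodic data and collect the results in Theorems \ref{thm:A} and \ref{thm:B}.

\section{Notation and definitions}\label{sec:def}

Our reference for symbolic dynamics is \cite{LM}. We write $\N=\{1,2,\ldots\}$. The alphabet $\alf$ is finite and has at least two letters. A \emph{shift space} is a nonempty closed set $X\subset\alf^\Z$ with $\sigma(X)=X$, where $\sigma$ is the shift. It need not be transitive. Its language is $\lang(X)$, and $\lang_n(X)$ is the set of its words of length $n$. By $h(X)$, $\M(X)$ and $o_n(X)$ we denote the topological entropy, the simplex of invariant Borel probability measures with the weak$^*$ topology, and the number of periodic orbits of least period $n$. The sequence $(o_n(X))$ and the zeta function of $X$ determine each other. A measure is \emph{totally ergodic} if it is ergodic for $\sigma^n$ for all $n\in\N$. An \emph{embedding} is an injective sliding block code. We abbreviate ``shift of finite type'' to SFT, and ``transitive'' means irreducible.

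A shift space is \emph{coded} if it is the closure of the set of bi-infinite concatenations of words from some set, whose members are called \emph{generators}. We work with the following description.

\begin{theorem}[Krieger \cite{K}]\label{thm:krieger}
A shift space is coded if and only if it is the closure of the union of an increasing sequence of transitive SFTs.
\end{theorem}

A \emph{horseshoe} in $X$ is an infinite transitive SFT contained in $X$. A finite transitive SFT is a single orbit, so by Theorem \ref{thm:krieger} every infinite coded system has a horseshoe.

A \emph{rate} is a nondecreasing function $f\colon\N\to\N$. Given a rate $f$, a shift space $X$
\begin{enumerate}
\item is \emph{$f$-mixing} if for all nonempty $u,v\in\lang(X)$ and every $m\ge f(\max\{|u|,|v|\})$ there is $w\in\alf^m$ with $uwv\in\lang(X)$;
\item has \emph{$f$-specification} if the same holds for every $m\ge f(|v|)$.
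\end{enumerate}
A shift space is mixing exactly when it is $f$-mixing for some $f$. Up to indexing, this is the $f$-block gluing property of \cite{GH}. The second property is stronger, and by induction it allows one to join any number of words. For $f(n)=o(n)$ it is a quantitative form of weak specification (see \cite{KLO}).

An invariant Borel set $X'\subset X$ is \emph{full} if $\mu(X')=1$ for all $\mu\in\M(X)$. A shift space $Y$ is a \emph{model} of $X$ if there are full sets $X'\subset X$, $Y'\subset Y$ and a Borel isomorphism $\pi\colon X'\to Y'$ commuting with $\sigma$, such that $\pi_*\colon\M(X)\to\M(Y)$ is a homeomorphism. Then $(X,\mu)$ is isomorphic to $(Y,\pi_*\mu)$ for every $\mu$, so $h(X)=h(Y)$ by the variational principle. Full sets contain all periodic points, so also $o_n(X)=o_n(Y)$ for all $n$.

Let $X^{(k)}$ be the SFT consisting of the sequences all of whose blocks of length $k$ lie in $\lang_k(X)$. These SFTs decrease to $X$, and $\lang_k(X^{(k)})=\lang_k(X)$. A word of length at least $k$ belongs to $\lang(X^{(k)})$ if and only if all its blocks of length $k$ belong to $\lang(X)$. If $X$ is an SFT, then $X=X^{(k)}$ for all large $k$.

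\begin{remark}\label{rem:markov}
Let $X$ be $f$-mixing. Then any $u,v\in\lang(X^{(k)})$ can be joined in $X^{(k)}$ across every gap $m\ge f(k)$. To see this, prolong $u$ to the left and $v$ to the right to length at least $k$, and join in $X$ the last $k$ letters of $u$ to the first $k$ letters of $v$. If $f(\max\{|u|,|v|\})\le m<f(k)$, then $|u|,|v|<k$ and so $u,v\in\lang(X)$. Hence $X^{(k)}$ is $f$-mixing.
\end{remark}

Two examples will recur. For $d\ge2$, let $S_d$ be the set of sequences over $\{0,1,2\}$ in which the nonzero letters fill exactly one residue class modulo $d$. It is an infinite transitive SFT of entropy $(\log2)/d$, and it factors onto the rotation of $\Z/d\Z$. Next, let $\tau_1\tau_2\ldots$ be the Thue--Morse sequence, and let $\TM$ be the shift space whose language consists of its subwords. These words are cube-free. So $\TM$ has no periodic points, and it has at least $n+1$ words of length $n$ by the Morse--Hedlund theorem. Its entropy is zero.

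\section{Rewriting a horseshoe}\label{sec:rewrite}

We show that a very sparse recoding makes a horseshoe display all short words of a surrounding mixing SFT. Repeating this produces coded systems.

\begin{lemma}\label{lem:enlarge}
Let $Z\subsetneq S$ be transitive SFTs and let $z\in\lang(S)$. Then there is a transitive SFT $Z'$ with $Z\subset Z'\subsetneq S$ and $z\in\lang(Z')$.
\end{lemma}
\begin{proof}
As $S$ is a transitive SFT, $z$ occurs in a point $x\in S$ whose left and right tails are tails of points of $Z$. The set $K=Z\cup\{\sigma^i x:i\in\Z\}$ is a shift space whose periodic points all lie in $Z$. Periodic points are dense in $S$, so $K\ne S$. Thus $K^{(k)}\subsetneq S$ for some large $k$. Consider the graph with vertices $\lang_{k-1}(K)$ and edges $\lang_k(K)$. It consists of the corresponding graph of $Z$, which is strongly connected, and a path which starts and ends there. Hence it is strongly connected, and we may take $Z'=K^{(k)}$.
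\end{proof}

\begin{lemma}\label{lem:rewrite}
Let $Z\subsetneq S\subset X\subsetneq W$ be shift spaces, where $Z,S$ are transitive SFTs and $W$ is a mixing SFT. Let $L\in\N$ and $\eps>0$. Then there are an embedding $\phi\colon X\to W$ and a transitive SFT $Z'$ such that
\[
Z\subset Z'\subsetneq\phi(S),\qquad \lang_L(Z')=\lang_L(W),
\]
and $\mu\{x:\phi(x)_0\ne x_0\}\le\eps$ for every $\mu\in\M(X)$.
\end{lemma}
\begin{proof}
Take $y\in S$ with dense orbit. Since $Z\subsetneq S$, this point is not periodic and is not in $Z$. Choose $z\in\lang(W)$ which contains all words of $\lang_L(W)$ and some word outside $\lang(X)$. As $W$ is a mixing SFT, there are $\ell\in\N$ and $y'\in W$ such that $y'$ agrees with $y$ outside $[0,\ell)$ and $z$ occurs in $y'_{[0,\ell)}$. Increasing $\ell$, we may assume that $W=W^{(\ell)}$.

Fix an integer $R\ge\max\{4\ell,\ell/\eps\}$. For a large $t\ge R$ the word $b=y_{[-t,t]}$ is not in $\lang(Z)$ and has no period smaller than $R$. For $x\in X$ put
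\[
J(x)=\{j\in\Z:x_{[j-t,j+t]}=b\}.
\]
Distinct elements of $J(x)$ differ by at least $R$. Define $\phi(x)$ by overwriting $x_{[j,j+\ell)}$ with $y'_{[0,\ell)}$ for every $j\in J(x)$. This is a sliding block code, and
\[
\mu\{x:\phi(x)_0\ne x_0\}\le\ell\,\mu\{x:0\in J(x)\}\le\ell/R\le\eps .
\]

If $|i-j|<\ell$ for some $j\in J(x)$, then $\phi(x)_{[i,i+\ell)}=y'_{[i-j,i-j+\ell)}$. For all other $i$ we have $\phi(x)_{[i,i+\ell)}=x_{[i,i+\ell)}$. It follows that $\phi(x)\in W$ and that
\[
\{i:\phi(x)_{[i,i+\ell)}\notin\lang(X)\}=J(x)+E,
\]
where $E=\{e\in(-\ell,\ell):y'_{[e,e+\ell)}\notin\lang(X)\}$. The set $E$ contains $0$ and does not depend on $x$. Its translates $j+E$, $j\in J(x)$, have diameter less than $2\ell$ and lie more than $2\ell$ apart. So $\phi(x)$ determines $J(x)$. It then determines $x$, because every overwritten block was $y_{[0,\ell)}$. Thus $\phi$ is an embedding.

The map $\phi$ is the identity on $Z$, so the transitive SFT $\phi(S)$ properly contains $Z$. The word $z$ occurs in $\phi(y)$. Lemma \ref{lem:enlarge} now gives $Z'$.
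\end{proof}

\begin{lemma}\label{lem:limit}
Let $W_0\supset W_1\supset\ldots$ be shift spaces and let $Z_0\subset Z_1\subset\ldots$ be transitive SFTs with $Z_n\subset W_n$ and $\lang_{n+1}(Z_{n+1})=\lang_{n+1}(W_n)$ for all $n$. Then $Y=\bigcap_nW_n$ is coded. If all $W_n$ are $f$-mixing, or all have $f$-specification, then the same is true of $Y$.
\end{lemma}
\begin{proof}
We have $Z_{n+1}\subset Y\subset W_n$, so these three spaces have the same words of length at most $n+1$. Hence $\bigcup_nZ_n$ is dense in $Y$, and Theorem \ref{thm:krieger} applies. To join $u,v\in\lang(Y)$ across a gap $m$, join them in $W_n$ with $n\ge|u|+m+|v|$.
\end{proof}

\section{Every infinite coded system has a mixing model}\label{sec:model}

The recoding may spoil the rate of mixing. We restore the rate by adding points on which no invariant measure can live.

\begin{lemma}\label{lem:complete}
Let $f$ be a rate with $\sum f(n)/n^2=\infty$. Let $X$ be a shift space such that $W=X^{(L)}$ is $f$-mixing for some $L\in\N$. Then there is an $f$-mixing shift space $\widehat X$ with $X\subset\widehat X\subset W$ and $\M(\widehat X)=\M(X)$.
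\end{lemma}
\begin{proof}
We will allow a word of length $t$ to consist of $\psi(t)$ pieces from $\lang(X)$, for a suitable $\psi(t)=o(t)$. We first construct $\psi$.

Put $r=f(L)$ and $F(t)=\min\{f(\lceil t/3\rceil),t/3\}$ for $t\in\N$. The function $F$ is nondecreasing, and $\sum F(t)/t^2=\infty$. Indeed, if $F(t)=t/3$ for infinitely many $t$, then $\sum_{t\le j<2t}F(j)/j^2\ge1/12$ for each of them, and otherwise $F(3n)=f(n)$ for all large $n$. In particular $F$ is unbounded. Fix $N\ge2L+r$ with $F(N)\ge12r+24$. Let $g(t)=0$ for $t<N$ and $g(t)=F(t)/6$ for $t\ge N$. Define
\[
\psi(0)=0,\qquad \psi(t)=\prod_{j=1}^{t-1}\frac{j+1+g(j)}{j+g(j)}\quad(t\ge1).
\]
Then $\psi$ is increasing and $\psi(t)=t$ for $t\le N$. Since $g(j)\le j$ and $\sum g(j)/j^2=\infty$,
\begin{equation}\label{eq:sublinear}
\frac{\psi(t)}t=\prod_{j=1}^{t-1}\Big(1-\frac{g(j)}{(j+1)(j+g(j))}\Big)\longrightarrow0 .
\end{equation}

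Let $t\ge N$ and $\rho=\psi(t)/(t+g(t))$. For $j<t$, the $j$th factor in $\psi(t)$ is at least $(j+1+g(t))/(j+g(t))$. Therefore $\psi(a)\le\rho\,(a+g(t))$ for $0\le a\le t$. Taking $a=N$ and using $N,g(t)\ge2r+4$, we get $\rho g(t)\ge Ng(t)/(N+g(t))\ge r+2$. Consequently, if $t\ge N$ and the integers $a,b\ge0$ satisfy $t-a-b\ge2g(t)$, then
\begin{equation}\label{eq:psi}
\psi(a)+\psi(b)+r+2\le\rho\,(a+b+3g(t))\le\psi(t).
\end{equation}

For $y\in\lang(W)$, let $\kappa(y)\le|y|$ be the least number of words from $\lang(X)$ whose concatenation is $y$. Put
\[
\LL=\{u\in\lang(W):\kappa(y)\le\psi(|y|)\text{ for every subword $y$ of $u$}\}.
\]
This set is closed under taking subwords. It contains $\lang(X)$ and all words of $\lang(W)$ of length at most $N$.

We claim that nonempty words $u,v\in\LL$ can be joined within $\LL$ across every gap $m\ge f(n)$, where $n=\max\{|u|,|v|\}$. If $m<r$, then $n<L$. In this case we join $u$ and $v$ in $W$, and the resulting word is shorter than $N$.

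Suppose that $m\ge r$, and put $k=\lfloor(m-r)/2\rfloor$. Let $u_0$ be the longest suffix of $u$ in $\lang(X)$, and let $v_0$ be the longest prefix of $v$ in $\lang(X)$. Choose words $p,q$ with $|p|=k$, $|q|=m-r-k\ge k$ and $u_0p,\,qv_0\in\lang(X)$. Either $u_0=u$ or $|u_0|\ge L$, so $up\in\lang(W)$. Likewise $qv\in\lang(W)$. By Remark \ref{rem:markov}, applied to $W=W^{(L)}$, there is a word $s$ of length $r$ with $upsqv\in\lang(W)$.

Let $y$ be a subword of $upsqv$ of length $t>N$. We must check that $\kappa(y)\le\psi(t)$. This is clear if $y$ lies within $u$ or within $p$. Suppose that $y=u'p'$, where $u'$ is a nonempty suffix of $u$ and $p'$ is a prefix of $p$. The last piece in an optimal decomposition of $u'$ is a suffix of $u_0$, so $p'$ can be attached to it. Hence $\kappa(y)\le\kappa(u')\le\psi(t)$. Subwords of $qv$ are treated symmetrically.

In the remaining case $y$ meets $s$. Let $a$ and $b$ be the numbers of its letters in $u$ and in $v$. Then $\kappa(y)\le\psi(a)+\psi(b)+r+2$, so by \eqref{eq:psi} it suffices to show that $t-a-b\ge2g(t)$. This is clear if $a=b=0$. Otherwise $y$ covers $p$ or $q$, and $t-a-b\ge k$. If $t\le3n$, then $m\ge f(n)\ge f(\lceil t/3\rceil)$. If $t>3n$, then $m\ge t-2n>t/3$. In both cases $m\ge F(t)\ge3r+3$, and so
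\[
k\ge(m-r-1)/2\ge m/3\ge F(t)/3=2g(t).
\]
This proves the claim.

By the claim, every word in $\LL$ extends within $\LL$ on both sides. So $\LL$ is the language of an $f$-mixing shift space $\widehat X$ with $X\subset\widehat X\subset W$. A word $z\notin\lang(X)$ occurs in $y\in\LL$ at most $|z|\psi(|y|)$ times, because each occurrence crosses a cut of an optimal decomposition of $y$. By \eqref{eq:sublinear}, the cylinder of $z$ is null for every $\mu\in\M(\widehat X)$. Hence $\M(\widehat X)=\M(X)$.
\end{proof}

\begin{theorem}\label{thm:model}
Let $f$ be a rate with $\sum f(n)/n^2=\infty$. Then every shift space $X\subset\alf^\Z$ with a horseshoe has an $f$-mixing coded model $Y\subset\alf^\Z$.
\end{theorem}
\begin{proof}
Let $S\subset X$ be a horseshoe, and fix a metric for the topology of $\M(\alf^\Z)$. We construct $f$-mixing SFTs $W_n$, embeddings $\pi_n\colon X\to W_n$ and transitive SFTs $Z_n\subsetneq\pi_n(S)$. We start with $W_0=\alf^\Z$, the inclusion $\pi_0$, and a periodic orbit $Z_0\subset S$.

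Suppose that $W_n,\pi_n,Z_n$ are given. If $\pi_n(X)=W_n$, then $W_n$ is the required model and we stop. Otherwise extend $\pi_n^{-1}$ to a sliding block code $\theta_n\colon\alf^\Z\to\alf^\Z$ with window $[-r_n,r_n]$, where $r_n\ge r_{n-1}$ if $n\ge1$. Take $L\ge n+1$ with $W_n=W_n^{(L)}$. Apply Lemma \ref{lem:rewrite} to $Z_n\subsetneq\pi_n(S)\subset\pi_n(X)\subsetneq W_n$ with this $L$ and $\eps=2^{-n}/(2r_n+1)$. Put $\pi_{n+1}=\phi\circ\pi_n$ and $Z_{n+1}=Z'$. Then
\begin{equation}\label{eq:sparse}
\mu\{x:\pi_{n+1}(x)_i\ne\pi_n(x)_i\}\le\frac{2^{-n}}{2r_n+1}\qquad(i\in\Z,\ \mu\in\M(X)).
\end{equation}

Since $\lang_L(Z_{n+1})=\lang_L(W_n)$, we have $\pi_{n+1}(X)^{(L)}=W_n$. Lemma \ref{lem:complete} gives an $f$-mixing shift space $\widehat X$ between $\pi_{n+1}(X)$ and $W_n$ with $\M(\widehat X)=\M(\pi_{n+1}(X))$. The compact sets $\M(\widehat X^{(k)})$ decrease to $\M(\widehat X)$. So for a large $k\ge L$ the SFT $W_{n+1}=\widehat X^{(k)}\subset W_n$ has the following property:
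\begin{equation}\label{eq:close}
\text{every $\nu\in\M(W_{n+1})$ is within $2^{-n}$ of the set $(\pi_{n+1})_*\M(X)$.}
\end{equation}
It is $f$-mixing by Remark \ref{rem:markov}. This completes the inductive step.

Assume that the induction never stops. By Lemma \ref{lem:limit}, $Y=\bigcap_nW_n$ is an $f$-mixing coded system. It remains to show that it is a model of $X$.

Let $X'$ be the set of $x\in X$ such that, for every $i\in\Z$, the points $\pi_n(x)$ and $\pi_{n+1}(x)$ agree on $[i-r_n,i+r_n]$ for all large $n$. This is an invariant Borel set. It is full by \eqref{eq:sparse} and the Borel--Cantelli lemma. For $x\in X'$ the limit $\pi(x)=\lim_n\pi_n(x)$ exists and lies in $Y$. The map $\pi$ is Borel and commutes with $\sigma$. As $(r_n)$ is nondecreasing, $\pi(x)$ agrees with $\pi_n(x)$ on $[i-r_n,i+r_n]$ for all large $n$, and then $x_i=\theta_n(\pi(x))_i$. Thus $\pi$ is injective. By the Lusin--Souslin theorem \cite[\S15.A]{Ke}, the set $Y'=\pi(X')$ is Borel and $\pi\colon X'\to Y'$ is a Borel isomorphism. In particular $\pi_*$ is injective.

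If $C$ is a cylinder defined by $k$ coordinates, then \eqref{eq:sparse} gives
\[
|\pi_*\mu(C)-(\pi_n)_*\mu(C)|\le k\,2^{1-n}\qquad(\mu\in\M(X)).
\]
Hence $(\pi_n)_*\to\pi_*$ uniformly, and $\pi_*$ is continuous. By \eqref{eq:close}, every $\nu\in\M(Y)$ lies in the closure of $\pi_*\M(X)$, which is a compact set. So $\pi_*$ is a homeomorphism onto $\M(Y)$. It follows also that $Y'$ is full.
\end{proof}

\begin{corollary}\label{cor:cyclic}
Let $d\ge2$ and $\sum f(n)/n^2=\infty$. There is an $f$-mixing coded system for which every invariant measure has the rotation of $\Z/d\Z$ as a factor. It has no totally ergodic measure, and $d$ divides all its periods and the length of every word in every set of its generators.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:model} to $S_d$. For the last assertion, note that the periodic repetition of a generator is a point of the system.
\end{proof}

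\begin{remark}
The null sets in the definition of a model are unavoidable. If $Y$ is mixing, then every $\sigma^d$-invariant Borel subset of $Y$ is meagre or comeagre \cite[Theorem 8.46]{Ke}. So $Y$ has no Borel partition into $d\ge2$ cyclically permuted sets, whereas $S_d$ has one. The horseshoe is also necessary up to passing to a model, since every infinite coded system has one.
\end{remark}

\section{Fast mixing implies a weakly mixing measure}\label{sec:fast}

We now show that Corollary \ref{cor:cyclic}, and with it Theorem \ref{thm:model}, fails for every other rate.

\begin{theorem}\label{thm:fast}
If $f$ is a rate with $\sum f(n)/n^2<\infty$, then every $f$-mixing shift space $X$ carries a weakly mixing invariant measure of full support.
\end{theorem}
\begin{proof}
We have $f(n)/n\le4\sum_{n\le j<2n}f(j)/j^2$. Hence $f(n)/n\to0$, and $\sum_kf(n_k)/n_k<\infty$ whenever $n_{k+1}\ge2n_k$ for all $k$. List the nonempty words of $\lang(X)$ as $u_1,u_2,\ldots$ with $|u_k|\le k$. Choose $B_1\in\lang(X)$ so long that $f(5n)<n$ for all $n\ge|B_1|$. Given $B_k$, put $h_k=|B_k|$ and $s_k=f(5h_k)<h_k$. Three applications of $f$-mixing, each to words of length at most $5h_k$, give
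\[
B_{k+1}=B_k\,w_k\,B_k\,w'_k\,B_k\,w''_k\,u_k\in\lang(X),\qquad |w_k|=|w''_k|=s_k,\quad|w'_k|=s_k+1 .
\]

Let $T$ be the rank one transformation in which the $k$th tower, of height $h_k$, is cut into three columns, and these receive $s_k$, $s_k+1$ and $s_k+|u_k|$ spacers. Since $h_{k+1}\ge3h_k$, we have $\sum_k(3s_k+1+k)/h_k<\infty$. So the underlying measure is finite, and we normalize it. Like every rank one transformation, $T$ is ergodic.

Label the levels of the $k$th tower by the letters of $B_k$. These labellings are consistent. Almost surely, each finite piece of an orbit lies within some tower. So reading the labels along orbits defines a factor map from $T$ onto $(X,\sigma,\mu)$ for some $\mu\in\M(X)$. The cylinder of each $u_k$ has positive measure, so $\mu$ has full support.

It suffices to prove that $T$ is weakly mixing. Let $\chi\circ T=\lambda\chi$ with $|\chi|=1$, and let $\eta>0$. The levels of the towers approximate all measurable sets. So there is a level $I$ of some tower, say the $k$th, such that $\chi$ is within $\eta$ of a constant on more than two thirds of $I$. The map $T^{h_k+s_k}$ carries the first third of $I$ onto the second, and $T^{h_k+s_k+1}$ carries the second onto the last. Therefore $\chi$ is within $\eta$ of that constant at some point of the first third and at both of its successive images. This gives $|\lambda^{h_k+s_k}-1|\le2\eta$ and $|\lambda^{h_k+s_k+1}-1|\le2\eta$, whence $|\lambda-1|\le4\eta$. Thus $\lambda=1$.
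\end{proof}

\section{Specification with unbounded gaps does not restrict periodic points}\label{sec:spec}

In this section $f$ is an unbounded rate. We remove periodic orbits from the full shift without losing $f$-specification.

Let $O_1,\ldots,O_K\subset\alf^\Z$ be a finite, possibly empty, list of periodic orbits with least periods $p_1,\ldots,p_K$. Put
\[
m_j=2^{j+2}+3(p_1+\dots+p_j),\qquad n_j=\min\{n:f(n)\ge m_j\},
\]
and choose any integers
\begin{equation}\label{eq:M}
M_j\ge2m_j+n_j .
\end{equation}
Let $x$ be a bi-infinite or left-infinite sequence. A \emph{$j$-run} of $x$ is a finite interval $I$ with $x_I\in\lang(O_j)$. Let $\ell_j(x,t)\in\{0,1,\ldots,\infty\}$ be the supremum of the lengths of the $j$-runs ending at $t$, and set
\[
\Phi(x,t)=\sum_{j=1}^K2^{-j}\Big\lfloor\frac{\ell_j(x,t)}{M_j}\Big\rfloor .
\]
Call $x$ \emph{legal} if $\Phi(x,t)<1$ at each of its positions $t$.

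\begin{lemma}\label{lem:legal}
The set $W$ of legal points of $\alf^\Z$ is an SFT with $f$-specification, and it contains none of the orbits $O_j$.
\end{lemma}
\begin{proof}
Whether $\Phi(x,t)<1$ depends only on the $\max_j2^jM_j$ letters ending at $t$. Also $\Phi=\infty$ on each $O_j$. We write $\TM$ in two letters of $\alf$. A word of $\lang(O_j)$ of length $3p_j$ is a cube, so $\Phi=0$ on $\TM$. Thus $W$ is a nonempty SFT which misses each $O_j$.

Fix a legal sequence $y$ indexed by $(-\infty,0]$. Put $c_j=2^{-j}(\lfloor\ell_j(y,0)/M_j\rfloor+1)$, so that $\sum_jc_j<2$. For a nonempty word $e$ let
\[
D(e)=\{j:y_{(-p_j,0]}\,e\in\lang(O_j)\},\qquad c(e)=\sum_{j\in D(e)}c_j .
\]
Prolonging $e$ to the right can only shrink $D(e)$. If $e\ne e'$ have equal lengths, then $D(e)\cap D(e')=\emptyset$, because a word of period $p_j$ and given length is determined by its first $p_j$ letters. In particular there is a letter $a$ with $c(a)<1$.

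We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $x'$ extend $y$, let $t\ge1$, and suppose that every $j$-run of $x'$ ending at $t$ has at most $M_j-p_j$ positive positions. Then the $j$th term of $\Phi(x',t)$ is at most $c_j$, and it vanishes unless $j\in D(x'_{[1,t]})$.
\end{itemize}
Indeed, if the term is nonzero, then some $j$-run of length $M_j$ ends at $t$. This run covers $(-p_j,t]$. Hence $j\in D(x'_{[1,t]})$ and $\ell_j(x',t)\le\ell_j(y,0)+t\le\ell_j(y,0)+M_j$.

By $(*)$ the sequence $ya$ is legal. As $y$ was arbitrary, every legal left-infinite sequence extends to a point of $W$. Now let $v\in\lang_n(W)$ and $m\ge f(n)$. It suffices to find $w\in\alf^m$ such that $x'=ywv$ is legal.

Let $J$ be the number of indices $j$ with $m_j\le m$. For $j>J$ we have $f(n)\le m<m_j$, so $n<n_j$ and $m+n\le M_j-p_j$. Thus $(*)$ applies to all $j>J$ and $1\le t\le m+n$, whatever $w$ is. If $J=0$, then any $w$ beginning with $a$ gives $\Phi(x',t)\le c(a)<1$ for these $t$, and we are done.

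Assume that $J\ge1$. Take $x\in W$ with $x_{(m,m+n]}=v$, and for each $i\in\Z$ fix a letter $b_i\ne x_i$. Call $i$ \emph{$j$-bad} if
\[
b_i\,x_{(i,\,i+p_j+2^{j+1}]}\in\lang(O_j).
\]
If $i<i'\le i+2^{j+1}$ were both $j$-bad, we would get $x_{i'}=x_{i'+p_j}=b_{i'}$. So at most $1+2J/2^{j+1}$ of the $2J+1$ integers in $[m-2J,m]$ are $j$-bad. The sum of these bounds over $j\le J$ is less than $2J$. Hence some $i\in[m-2J,m]$ is not $j$-bad for any $j\le J$. Note that
\[
i-2\ge m_J-2J-2\ge2^{J+1}+3(p_1+\dots+p_J).
\]
There are more than $2^{J+1}$ words $z\in\lang_{i-2}(\TM)$, and the sets $D(az)$ are pairwise disjoint. So one of these words satisfies $c(az)<2^{-J}$. We put
\[
w=a\,z\,b_i\,x_{(i,m]} .
\]
In $x'=ywv$ the word $z$ occupies $[2,i)$, and $x'$ agrees with $x$ on $(i,m+n]$. Since $z$ is cube-free, a $j$-run of $x'$ has fewer than $3p_j$ positions in $[2,i)$. For $j\le J$ it therefore cannot cover this interval.

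Let $1\le t\le i$. For $j\le J$, a $j$-run ending at $t$ has at most $3p_j\le M_j-p_j$ positive positions. Hence $(*)$ applies to all $j$, and $\Phi(x',t)\le c(a)<1$.

Let $i<t\le m+n$ and $j\le J$. A $j$-run containing $i$ has fewer than $3p_j$ positions to the left of $i$. As $i$ is not $j$-bad, it has fewer than $p_j+2^{j+1}$ positions to the right of $i$. So it is shorter than $M_j$. Every other $j$-run of $x'$ ending at $t$ is a $j$-run of $x$. Hence the $j$th term of $\Phi(x',t)$ is at most the $j$th term of $\Phi(x,t)$. The first $J$ terms of $\Phi(x',t)$ thus add up to an integer multiple of $2^{-J}$ which is less than $1$. By $(*)$ the other terms add up to at most $c(az)$. Altogether
\[
\Phi(x',t)\le1-2^{-J}+c(az)<1,
\]
and $x'$ is legal.
\end{proof}

\begin{theorem}\label{thm:spec}
Let $f$ be an unbounded rate and let $X\subset\alf^\Z$ be a shift space with a horseshoe. Then there is a coded system $Y\subset\alf^\Z$ with $f$-specification such that $o_k(Y)=o_k(X)$ for all $k$.
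\end{theorem}
\begin{proof}
Let $S\subset X$ be a horseshoe. We construct SFTs $W_n$ of the kind described in Lemma \ref{lem:legal}, embeddings $\pi_n\colon X\to W_n$ and transitive SFTs $Z_n\subsetneq\pi_n(S)$. The empty list of orbits gives $W_0=\alf^\Z$. Let $\pi_0$ be the inclusion and let $Z_0$ be a periodic orbit in $S$.

If $\pi_n(X)=W_n$, we stop and take $Y=W_n$. Otherwise apply Lemma \ref{lem:rewrite} to $Z_n\subsetneq\pi_n(S)\subset\pi_n(X)\subsetneq W_n$ with $L=n+1$ and $\eps=1$. Put $\pi_{n+1}=\phi\circ\pi_n$ and $Z_{n+1}=Z'$. Append to the list which defines $W_n$ all periodic orbits of least period at most $n+1$ that lie in $W_n\setminus\pi_{n+1}(X)$. This does not affect \eqref{eq:M} for the old indices. By compactness, a new orbit $O_j$ has only finitely many words in common with $\pi_{n+1}(X)$. Choose $M_j$ which satisfies \eqref{eq:M} and exceeds their lengths. Let $W_{n+1}$ be the set of legal points for the longer list.

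The new terms of $\Phi$ vanish on $\pi_{n+1}(X)$, so $\pi_{n+1}(X)\subset W_{n+1}\subset W_n$. By Lemma \ref{lem:legal}, $W_{n+1}$ has $f$-specification and $o_k(W_{n+1})=o_k(X)$ for $k\le n+1$.

If the induction never stops, then $Y=\bigcap_nW_n$ is coded and has $f$-specification by Lemma \ref{lem:limit}. The sets of orbits of least period $k$ in $W_n$, for $n\ge k$, form a decreasing sequence of sets of the same finite cardinality $o_k(X)$. This sequence is constant, so $o_k(Y)=o_k(X)$.
\end{proof}

\section{Periodic data of mixing coded systems}\label{sec:data}

Theorems \ref{thm:model} and \ref{thm:spec} do not ask for transitivity, so we may apply them to disjoint unions. This yields a complete list of the periodic data. We use the convention $\log0=-\infty$.

\begin{theorem}\label{thm:data}
Let $(a_n)_{n\in\N}$ be nonnegative integers and let $H$ be a real number. There is an infinite mixing coded system $Y$ with $h(Y)=H$ and $o_n(Y)=a_n$ for all $n$ if and only if
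\begin{equation}\label{eq:data}
\limsup_{n\to\infty}\frac{\log a_n}n\le H\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\log a_{dn}}{dn}>0\ \text{ for some }d\in\N .
\end{equation}
In that case $Y$ can be chosen $f$-mixing for any given rate with $\sum f(n)/n^2=\infty$. If the entropy is not prescribed, it can be chosen with $f$-specification for any given unbounded rate.
\end{theorem}
\begin{proof}
The first condition is necessary because $o_n(Y)\le|\lang_n(Y)|$. For the second, take a horseshoe $S\subset Y$ and let $d$ be its period. By Perron--Frobenius theory, $(\log o_{dn}(S))/(dn)\to h(S)>0$ (see \cite[\S4.5]{LM}).

Assume \eqref{eq:data}. By Theorems \ref{thm:model} and \ref{thm:spec}, it suffices to find a shift space with a horseshoe which has the given data. If $k$ is a large multiple of $d$, then $a_{kn}\ge2^n$ for all $n\in\N$. Now $o_{kn}(S_k)\le2^n$ and all periods of $S_k$ are multiples of $k$. So the numbers $a'_n=a_n-o_n(S_k)$ are nonnegative. Also $h(S_k)=(\log2)/k\le H$. We will construct a shift space $X$ with $o_n(X)=a'_n$ and $h(X)=H$. The disjoint union of $X$ and $S_k$ is then the space we need.

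The two-sided $\beta$-shifts $\Sigma_\beta$, $\beta>1$, increase with $\beta$ and have entropy $\log\beta$ (see \cite{Pa,Th}). In particular $|\lang_n(\Sigma_\beta)|\ge\beta^n$. The numbers
\[
\beta_n=\max\Big\{e^H,\ \sup_{j\ge n}a_j^{1/j}\Big\}
\]
are finite and decrease to $e^H>1$. For each $n$ choose $a'_n$ distinct words $w\in\lang_n(\Sigma_{\beta_n})$. For each of them form the sequence with two rows in which the first row repeats $\#\tau_1\ldots\tau_{n-1}$ and the second repeats $w$. Here $\#$ is a new letter, placed above the first letter of $w$. This gives $a'_n$ distinct orbits of least period $n$. Let $P$ be the union of all these orbits, and put
\[
X=\overline P\cup(\TM\times\Sigma_{e^H}).
\]

A point of $\overline P\setminus P$ is a limit of points of $P$ whose periods tend to infinity. So a point of $X\setminus P$ either contains exactly one $\#$, or lies in $\TM\times\Sigma_{\beta_n}$ for every $n$. In neither case is it periodic, and so $o_n(X)=a'_n$. The set of points with exactly one $\#$ is null for every invariant measure. Hence an ergodic measure on $X$ is either periodic or carried by every $\TM\times\Sigma_{\beta_n}$, and its entropy is at most $H$. Since $X$ contains $\TM\times\Sigma_{e^H}$, we conclude that $h(X)=H$.
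\end{proof}

\begin{corollary}
A set $A\subset\N$ is the set of least periods of an infinite mixing coded system if and only if $d\N\subset A$ for some $d\in\N$.
\end{corollary}
\begin{proof}
By \eqref{eq:data}, the set of least periods contains all large multiples of some number, hence all multiples of a larger number. Conversely, take $H=\log2$, $a_n=2^n$ for $n\in A$, and $a_n=0$ otherwise.
\end{proof}

We close by stating the two thresholds.

\begin{theorem}\label{thm:A}
For a rate $f$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\sum_nf(n)/n^2=\infty$;
\item every shift space with a horseshoe has an $f$-mixing coded model;
\item every infinite coded system has an $f$-mixing coded model;
\item some $f$-mixing coded system has no totally ergodic invariant measure.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:model} gives (a)$\Rightarrow$(b), and Theorem \ref{thm:krieger} gives (b)$\Rightarrow$(c). Applying (c) to $S_2$ gives (d). A weakly mixing measure is totally ergodic, so (d)$\Rightarrow$(a) follows from Theorem \ref{thm:fast}.
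\end{proof}

\begin{theorem}\label{thm:B}
For a rate $f$ the following are equivalent:
\begin{enumerate}[(a)]
\item $f$ is unbounded;
\item every shift space with a horseshoe has the same zeta function as some coded system with $f$-specification;
\item some coded system with $f$-specification has no periodic point of odd period;
\item some $f$-mixing shift space has no periodic point of odd period.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:spec} gives (a)$\Rightarrow$(b). Applying (b) to $S_2$ gives (c), which implies (d). Suppose that $f$ is bounded and $X$ is $f$-mixing. Then any two words of $X$ can be joined across a gap of one fixed length. By a theorem of Bertrand \cite{Be}, such a shift space has a synchronizing word, that is, a word $s\in\lang(X)$ such that $us,sv\in\lang(X)$ implies $usv\in\lang(X)$. Choose $w$ with $sws\in\lang(X)$ and $|sw|$ odd. The periodic repetition of $sw$ lies in $X$ and has odd period. This proves (d)$\Rightarrow$(a).
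\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D.~Ahmadi Dastjerdi and M.~Dabbaghian Amiri, \emph{Mixing coded systems}, Georgian Math. J., doi:10.1515/gmj-2017-0058; arXiv:1507.08048.

\bibitem{Be} A.~Bertrand, \emph{Specification, synchronisation, average length}, Coding theory and applications, Lecture Notes in Comput. Sci. 311, Springer, 1988, 86--95.

\bibitem{BH} F.~Blanchard and G.~Hansel, \emph{Syst\`emes cod\'es}, Theoret. Comput. Sci. 44 (1986), 17--49.

\bibitem{Ch} R.~V.~Chacon, \emph{Weakly mixing transformations which are not strongly mixing}, Proc. Amer. Math. Soc. 22 (1969), 559--562.

\bibitem{DK} T.~Downarowicz and S.~Kasjan, \emph{Odometers and Toeplitz systems revisited in the context of Sarnak's conjecture}, arXiv:1502.02307.

\bibitem{EKO} J.~Epperlein, D.~Kwietniak and P.~Oprocha, \emph{Mixing properties in coded systems}, arXiv:1503.02838.

\bibitem{GH} S.~Gangloff and B.~Hellouin de Menibus, \emph{Effect of quantified irreducibility on the computability of subshift entropy}, arXiv:1602.06166.

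\bibitem{Ke} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{K} W.~Krieger, \emph{On subshifts and topological Markov chains}, Numbers, information and complexity, Kluwer, 2000, 453--472.

\bibitem{KLO} D.~Kwietniak, M.~\L\c{a}cka and P.~Oprocha, \emph{A panorama of specification-like properties and their consequences}, arXiv:1503.07355.

\bibitem{Le} E.~Lehrer, \emph{Topological mixing and uniquely ergodic systems}, Israel J. Math. 57 (1987), 239--255.

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem{Mi} J.~S.~Miller, \emph{Two notes on subshifts}, Proc. Amer. Math. Soc. 140 (2012), 1617--1622.

\bibitem{Pa} W.~Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

\bibitem{St} B.~Stanley, \emph{Bounded density shifts}, Ergodic Theory Dynam. Systems 33 (2013), 1891--1928.

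\bibitem{Th} D.~J.~Thompson, \emph{Irregular sets, the $\beta$-transformation and the almost specification property}, arXiv:0905.0739.

\end{thebibliography}

\end{document}
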